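# Optimal Privacy Guarantees in Posterior Sampling under Pairwise Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A draw from a Bayesian posterior is differentially private only under restrictive conditions on the model. In this article, we study how to privatise such a draw for an arbitrary prior and likelihood. We write Bayes' formula in terms of pairwise likelihood ratios and contaminate each pair of densities in the least favourable way of Huber. The resulting distribution is $4\epsilon$-differentially private on all datasets. For every model and sample size, it is at least as close to the true posterior, in expected Kullback–Leibler divergence, as any $\epsilon$-private mechanism. We then determine when privacy is free, under both pure and approximate differential privacy. Up to universal constants, the error of private posterior sampling equals the risk of private point estimation under a Lindeberg-type loss. As examples, we obtain the threshold $n^{-1/2}$ for regular parametric models and the threshold $n^{-\beta/(2\beta+1)}\sqrt{\log n}$ for a Gaussian process prior of smoothness $\beta$.

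## 1. Introduction

Bayesian analyses are often run on personal records, and what they release can disclose those records. Differential privacy (Dwork et al., 2006) limits such disclosure. A mechanism $M$ assigns to each dataset $x\in\mathcal X^n$ an output distribution $M_x$. It is $(\epsilon,\delta)$-differentially private (DP) if

$$M_x(S)\le e^{\epsilon}M_{x'}(S)+\delta \tag{1}$$

for all measurable $S$ and all *neighbours* $x,x'$, meaning datasets that differ in one entry. When $\delta=0$, we write $\epsilon$-DP and speak of pure privacy.

Posterior sampling is already random, so it might satisfy (1) after little or no modification. We determine, for every dominated model with i.i.d. observations, how much modification is needed.

### 1.1. Related Literature

Dimitrakakis et al. (2017) and Wang et al. (2015) showed that one posterior draw is private when the log-likelihood has bounded sensitivity. Minami et al. (2016) and Zhou and Liu (2026) obtained approximate or Rényi privacy under convexity or tail conditions. Other work changes the target, by tempering (Foulds et al., 2016), by using a robust loss (Jewson et al., 2023), or by conditioning on noisy statistics (Bernstein and Sheldon, 2018).

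Our starting point is Hu, Aslett, Dai, Pollock and Roberts (2024), who remove boundedness assumptions by contaminating the data with a fixed heavy-tailed density. Their guarantee is random differential privacy (Hall et al., 2013): inequality (1) holds with high probability over datasets generated by the model. It requires entropy, prior mass and smoothness conditions, and their examples give $\epsilon$ of order $n^{-1/(2q)}$ with $q>4$. Chen et al. (2026) give efficient private Bayes estimators for mean estimation and linear regression under Gaussian priors, and ask for private posterior sampling under other priors. We settle the statistical side of that question for one draw.

For two hypotheses, clamped likelihood ratios are optimal under contamination (Huber, 1965). They also give optimal private sample complexity up to constants (Canonne et al., 2019) and optimal growth rates for private e-values (Jacobsen et al., 2026). Bun et al. (2019) give worst-case bounds for selecting among many hypotheses. Bayes-like distributions built from robust pairwise tests are due to Baraud and Birgé (2020) and Baraud (2024), who prove contraction and robustness for them.

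### 1.2. Motivations

Three questions remain. Can one recipe give worst-case privacy for every prior and likelihood? Can it be nearly optimal for each of them? And when can a private draw be statistically indistinguishable from an exact one?

Bayes' formula can be written entirely in terms of likelihood ratios between pairs of parameters. This suggests choosing a separate contamination for each pair, in place of a single contaminating density. With the right choice, the first two questions have positive answers, and the same construction answers the third.

### 1.3. Contributions

- We give a closed-form *clamped posterior* that is purely private for every prior, likelihood and dataset.
- We prove that it is optimal for each model separately, up to a factor of four in $\epsilon$. In particular, it extends the optimal test of Canonne et al. (2019) to any number of hypotheses.
- We give a necessary and sufficient condition for privacy to be free, and derive sharp thresholds from it.

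Our main results, from Section 3, are informally as follows.

**Result.** *In every model, the clamped posterior $\hat\pi_\epsilon$ is $4\epsilon$-DP, and the output density $q$ of any $\epsilon$-DP mechanism satisfies*

$$\mathbb E\left[\frac{q(\theta\mid X)}{\hat\pi_\epsilon(\theta\mid X)}\right]\le 1 .$$

*Moreover, the posterior can be sampled with vanishing error at privacy level $O(\epsilon_n)$ if and only if some $O(\epsilon_n)$-private estimator $\hat\theta$ satisfies Lindeberg's condition*

$$n\int_{\{|\log (f_{\hat\theta}/f_\theta)|>K\epsilon_n\}}\big(\sqrt{f_{\hat\theta}}-\sqrt{f_\theta}\big)^2\to0\quad\text{in probability, for some constant }K.$$

### 1.4. Organisation of the Paper

Section 2 defines the pairwise contamination and the clamped posterior. Section 3 contains the two main theorems. Section 4 applies them to parametric and nonparametric models, and Section 5 discusses their scope. The longer proofs are in Appendices A and B.

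## 2. Preliminaries

### 2.1. Differential Privacy in Bayesian Inference

Let $\mathcal X$ and $\Theta$ be standard Borel spaces. Let $f_\theta(x)$ be jointly measurable probability densities with respect to a $\sigma$-finite measure $\mu$, with laws $P_\theta$. Let $\pi$ be a prior on $\Theta$. Nothing else is assumed before Section 4.

Under $\mathbb P$ and $\mathbb E$, we have $\theta\sim\pi$ and $X=(X_1,\dots,X_n)\sim P_\theta^n$. We write $\mathbb E_\theta$ when $\theta$ is fixed. The marginal density of $X$ is $m$, and the posterior is $\Pi_x$. **All densities on $\Theta$ are taken with respect to $\pi$.** Put $r_{\vartheta,\theta}=f_\vartheta/f_\theta\in[0,\infty]$, with $0/0=1$. Whenever $\prod_i f_\theta(x_i)>0$, the posterior density is

$$\pi_n(\theta\mid x)=\Big(\int\prod_{i=1}^n r_{\vartheta,\theta}(x_i)\,\pi(d\vartheta)\Big)^{-1}. \tag{2}$$

Mechanisms take values in $\Theta$ unless stated otherwise.

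**Definition 1.** A measurable $G:\mathcal X^n\to[0,\infty)$ is *$\epsilon$-stable* if $G(x)\le e^\epsilon G(x')$ for all neighbours $x,x'$.

**Lemma 1.** *If $M$ is $\epsilon$-DP, the density $q(\theta\mid x)$ of the absolutely continuous part of $M_x$ has a jointly measurable version that is $\epsilon$-stable in $x$ for every $\theta$.*

*Proof.* Take refining finite partitions that generate the $\sigma$-field, and let $D_k(\theta)$ be the cell containing $\theta$. Put $q(\theta\mid x)=\liminf_k M_x(D_k(\theta))/\pi(D_k(\theta))$, reading the ratio as zero on null cells. This is a version of the density by martingale convergence, and each ratio is stable. The null set of $\theta$ on which $q=\infty$ does not depend on $x$, and we set $q=0$ there. ∎

### 2.2. Pairwise Contamination

Fix $\epsilon>0$ and two densities $f,g$, and let $r=g/f$. Consider the equation

$$\int(g-ce^{\epsilon}f)_+\,d\mu=\int(cf-e^{\epsilon}g)_+\,d\mu . \tag{3}$$

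The left side minus the right side is continuous and non-increasing in $c$. Comparing each side with $\int(g-f)_+=\int(f-g)_+$ shows that this difference is non-negative at $c=e^{-\epsilon}$ and non-positive at $c=e^{\epsilon}$. Let $c$ be the solution in $[e^{-\epsilon},e^{\epsilon}]$ that is nearest to $1$.

**Definition 2.** The *clamped ratio at level $\epsilon$* is

$$R=\min\{\max\{r,\ ce^{-\epsilon}\},\ ce^{\epsilon}\}.$$

We write $R_{\vartheta,\theta}$ when $g=f_\vartheta$ and $f=f_\theta$.

The threshold $c$ is measurable in $(\vartheta,\theta)$, since it is determined by the signs of the above difference at rational points. Exchanging $f$ and $g$ replaces $c$ by $1/c$. Hence, for all $x,x'\in\mathcal X$,

$$R_{\vartheta,\theta}(x)R_{\theta,\vartheta}(x)=1,\qquad R_{\vartheta,\theta}(x)\le e^{2\epsilon}R_{\vartheta,\theta}(x'). \tag{4}$$

We also record that

$$Rf-g=(ce^{-\epsilon}f-g)_+-(g-ce^{\epsilon}f)_+ . \tag{5}$$

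If the first term on the right has integral $A$, then by (3) the second has integral $e^\epsilon A$.

**Remark 1.** Where $f+g>0$, the function $R$ is the ratio of $g+(ce^{-\epsilon}f-g)_+$ to $f+(c^{-1}e^{-\epsilon}g-f)_+$. Up to normalisation, these are the least favourable contaminations of Huber (1965). Equation (3) selects the two contamination rates.

The purpose of (3) is the following inequality, which holds in both orders of the pair.

**Lemma 2 (Change of measure).** *For all $\theta,\vartheta$ and every $\epsilon$-stable $G$,*

$$\mathbb E_\theta\Big[G(X)\prod_{i=1}^nR_{\vartheta,\theta}(X_i)\Big]\le \mathbb E_\vartheta\, G(X).$$

*Proof.* For $n=1$, equation (5) gives $\int G\,(Rf-g)\,d\mu\le A\sup G-e^\epsilon A\inf G\le0$. For general $n$, replace $Rf$ by $g$ in one coordinate at a time, holding the other coordinates fixed. ∎

### 2.3. The Clamped Posterior

We now substitute the clamped ratios into (2). The data themselves are not altered.

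**Definition 3.** Let

$$\ell_\epsilon(\theta\mid x)=\Big(\int\prod_{i=1}^nR_{\vartheta,\theta}(x_i)\,\pi(d\vartheta)\Big)^{-1},\qquad \hat\pi_\epsilon(\theta\mid x)=\frac{\ell_\epsilon(\theta\mid x)}{\int\ell_\epsilon(\vartheta\mid x)\,\pi(d\vartheta)} .$$

The *clamped posterior at level $\epsilon$* is the mechanism $\hat\Pi^\epsilon$ with density $\hat\pi_\epsilon$.

It is defined for every dataset, including those that are impossible under the model. If all log-likelihood ratios lie in $[-\epsilon,\epsilon]$, it is the ordinary posterior.

### 2.4. Hellinger Distance and Lindeberg Loss

Let $h^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$, and write $h(\theta,\vartheta)=h(f_\theta,f_\vartheta)$. The *sampling error* of a mechanism is

$$\mathcal H(M)=\mathbb E\,h^2(M_X,\Pi_X).$$

Since $h^2\le \mathrm{TV}\le\sqrt2\,h$, we have $\mathcal H\to0$ exactly when the expected total variation distance to the posterior vanishes.

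**Definition 4.** The *Lindeberg loss* is

$$\lambda_\epsilon(\theta,\vartheta)=\int_{\{|\log r_{\vartheta,\theta}|>\epsilon\}}\big(\sqrt{f_\theta}-\sqrt{f_\vartheta}\big)^2d\mu .$$

The *Lindeberg risk* of a mechanism $M$ with output $Z$ is $\mathcal L_\epsilon(M)=\mathbb E[1\wedge n\lambda_\epsilon(\theta,Z)]$.

The loss is symmetric, and it counts only observations whose log-likelihood ratio exceeds the privacy level. Directly from the definition,

$$2h^2(\theta,\vartheta)-(e^{\epsilon/2}-1)^2\le\lambda_\epsilon(\theta,\vartheta)\le2h^2(\theta,\vartheta). \tag{6}$$

## 3. Main Results

### 3.1. Optimality of the Clamped Posterior

**Theorem 3.** *For every model, prior, sample size and $\epsilon>0$, the following hold.*

*(i) The mechanism $\hat\Pi^\epsilon$ is $4\epsilon$-DP, and $\hat\pi_\epsilon\ge\ell_\epsilon$.*

*(ii) For every $\theta\in\Theta$ and every $\epsilon$-stable $G$,*

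$$\mathbb E_\theta\left[\frac{G(X)}{\ell_\epsilon(\theta\mid X)}\right]\le\int G\,m\,d\mu^n .$$

*(iii) For every $\epsilon$-DP mechanism, with density $q$ as in Lemma 1,*

$$\mathbb E\left[\frac{q(\theta\mid X)}{\hat\pi_\epsilon(\theta\mid X)}\right]\le\mathbb E\left[\frac{q(\theta\mid X)}{\ell_\epsilon(\theta\mid X)}\right]\le1. \tag{7}$$

*Proof.* By (4), both $\ell_\epsilon(\theta\mid\cdot)$ and its integral over $\theta$ are $2\epsilon$-stable. Their ratio is therefore $4\epsilon$-stable.

Now fix $x$. Write $\ell=\ell_\epsilon(\cdot\mid x)$, $W=\int\ell\,d\pi$ and $a(\vartheta,\theta)=\prod_iR_{\vartheta,\theta}(x_i)$. These quantities are bounded away from zero and infinity, and $a(\vartheta,\theta)a(\theta,\vartheta)=1$. Symmetrising and applying the arithmetic–geometric mean inequality,

$$
\begin{aligned}
W&=\iint\ell(\theta)^2a(\vartheta,\theta)\,\pi(d\vartheta)\pi(d\theta)\\
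&=\iint\frac{\ell(\theta)^2a(\vartheta,\theta)+\ell(\vartheta)^2a(\theta,\vartheta)}2\,\pi(d\vartheta)\pi(d\theta)\ \ge\ W^2 .
\end{aligned}
$$

Hence $W\le1$, which proves (i).

For (ii), integrate Lemma 2 over $\vartheta\sim\pi$. For (iii), take $G=q(\theta\mid\cdot)$ in (ii), integrate over $\theta\sim\pi$, and use $\int q(\theta\mid x)\,\pi(d\theta)\le1$. ∎

Inequality (7) implies optimality under several criteria at once. Let $\mathcal K(M)=\mathbb E\,\mathrm{KL}(\Pi_X\,\|\,M_X)$.

**Corollary 4.** *Let $M$ be any $\epsilon$-DP mechanism.*

*(a) We have*

$$\mathcal K(\hat\Pi^\epsilon)\le\mathbb E\log\frac{\pi_n(\theta\mid X)}{\ell_\epsilon(\theta\mid X)}\le\mathcal K(M).$$

*(b) We have $1-\mathcal H(\hat\Pi^\epsilon)\ge(1-\mathcal H(M))^2$. In particular, $\mathcal H(\hat\Pi^\epsilon)\le2\mathcal H(M)$.*

*(c) If $\Theta$ is countable and $M$ outputs the true $\theta$ with probability $s$, then $\hat\Pi^\epsilon$ does so with probability at least $s^2$. Its error probability is thus at most twice that of $M$.*

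*Proof.* All densities are evaluated at $(\theta,X)$.

(a) The first inequality follows from $\hat\pi_\epsilon\ge\ell_\epsilon$. For the second, suppose that $\mathcal K(M)=\mathbb E\log(\pi_n/q)$ is finite. By (7) and Jensen's inequality, $\mathbb E\log(q/\ell_\epsilon)\le0$. Add the two expectations.

(b) Put $u=q/\pi_n$ and $v=\hat\pi_\epsilon/\pi_n$. Then $1-\mathcal H(M)=\mathbb E\sqrt u$, $\ 1-\mathcal H(\hat\Pi^\epsilon)=\mathbb E\sqrt v$ and $\mathbb Eu\le1$. Hölder's inequality and (7) give

$$\mathbb E\sqrt u\le\big(\mathbb E[u/v]\big)^{1/4}(\mathbb Eu)^{1/4}\big(\mathbb E\sqrt v\big)^{1/2}\le\big(\mathbb E\sqrt v\big)^{1/2}.$$

(c) Put $a=M_X(\{\theta\})$ and $b=\hat\Pi^\epsilon_X(\{\theta\})$. Then $(\mathbb Ea)^2\le(\mathbb E\sqrt a)^2\le\mathbb E[a/b]\,\mathbb Eb\le\mathbb Eb$. ∎

Part (a) is a formula for the cost of privacy in any Bayesian model. The middle term lies between the smallest divergences attainable under $4\epsilon$-DP and under $\epsilon$-DP.

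**Remark 2.** Theorem 3(ii) also gives a comparison at each fixed parameter. Let $Z$ be an $\epsilon$-DP release with values in any standard Borel space. Let $\pi(\theta\mid Z)$ be the posterior density given $Z$, that is, the density of $Z$ under $\theta$ relative to its marginal law. Taking $G(x)=\mathbb E[\pi(\theta\mid Z)\mid X=x]$ gives $\mathbb E_\theta[\pi(\theta\mid Z)/\hat\pi_\epsilon(\theta\mid X)]\le1$ for every $\theta$.

**Remark 3.** Several ingredients have precedents. The log-optimal element of a convex set satisfies an inequality like (7) (Bell and Cover, 1980); the point here is that a closed formula does so. The shape of $\ell_\epsilon$ appears in the pairwise coupling rule of Price et al. (1995). For finite reciprocal matrices, the bound $W\le1$ appears in Stein and Mizzi (2007). Part (c) parallels the bound of Barnum and Knill (2002) for quantum measurements.

### 3.2. When Privacy Is Free

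We next characterise the sampling error, now allowing $\delta>0$.

**Theorem 5.** *There is a universal constant $C$ such that the following hold for every model, prior and sample size, all $0<\epsilon\le1$ and $\delta\ge0$, and every $(\epsilon,\delta)$-DP mechanism $M$.*

*(i) $\mathcal L_{4\epsilon}(M)\le96\,\big(\mathcal H(M)+2n\delta\big)$.*

*(ii) There is a $(9\epsilon,\delta)$-DP mechanism $M'$ with $\mathcal H(M')\le C\,\mathcal L_\epsilon(M)$.*

*(iii) If $\delta=0$, then $\mathcal H(\hat\Pi^{9\epsilon})\le2C\,\mathcal L_\epsilon(M)$.*

*Sketch Proof.* For (i), an exact posterior draw is exchangeable with $\theta$ given $X$. So the output $Z$ of an accurate sampler is nearly exchangeable with $\theta$. Given $(\theta,Z)$, privacy forces each observation to have a conditional density within a factor $e^{\pm\epsilon}$ of $f_\theta$. By exchangeability, the same is nearly true of $f_Z$. Both can hold only if $n\lambda_{4\epsilon}(\theta,Z)$ is small.

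For (ii), we restrict the prior to a Lindeberg ball around $Z$ and draw from the clamped posterior. The integral in Definition 3 defines an auxiliary sampler that is itself private, and this controls the effect of clamping.

Part (iii) follows from (ii) and Corollary 4(b). The full proofs of (i) and (ii) are in Appendix A. ∎

**Corollary 6.** *Consider any sequence of models and priors, with $\epsilon_n\to0$ and $n\delta_n\to0$. The following are equivalent.*

*(a) For some constant $K$, there are $(K\epsilon_n,\delta_n)$-DP mechanisms with $\mathbb E\,\mathrm{TV}(M_X,\Pi_X)\to0$.*

*(b) For some constant $K$, there are $(K\epsilon_n,\delta_n)$-DP estimators $\hat\theta$ with $n\lambda_{K\epsilon_n}(\theta,\hat\theta)\to0$ in probability.*

*If $\delta_n=0$, they are also equivalent to the following.*

*(c) For some constant $K$, $\mathcal H(\hat\Pi^{K\epsilon_n})\to0$.*

*Proof.* The three parts of Theorem 5 give (a)⇒(b), (b)⇒(a) and (b)⇒(c), respectively. Theorem 3(i) gives (c)⇒(a). ∎

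Any purely private estimator satisfying (b) therefore certifies the accuracy of the clamped posterior, without being run.

### 3.3. Remarks on the Results

**Remark 4 (Sample size in place of privacy).** Running an $\epsilon'$-DP mechanism on $n$ records drawn without replacement from $N$ is $\log(1+\frac nN(e^{\epsilon'}-1))$-DP (Balle et al., 2018). Hence $\hat\Pi^\epsilon$ becomes $\epsilon$-DP when run on a subsample of $N\ge(1+e^\epsilon+e^{2\epsilon}+e^{3\epsilon})n$ records. Consider any countable family of hypotheses, any prior, and small $\epsilon$. By Corollary 4(c), about $4n$ observations then give at most twice the error of the best $\epsilon$-DP test on $n$ observations.

**Remark 5 (Dependent data and nuisance parameters).** When $\mathcal X$ and $\Theta$ are finite, Theorem 3 and Corollary 4 extend to arbitrary laws $Q_\theta$ on $\mathcal X^n$. These include mixtures over a nuisance parameter.

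For each unordered pair, choose a positive $\epsilon$-stable $u$ minimising $\sum_x\{u(x)Q_\theta(x)+Q_\vartheta(x)/u(x)\}$. A minimiser exists because $\max u\le e^{n\epsilon}\min u$. Use $u^2$ in place of $\prod_iR_{\vartheta,\theta}$ and $u^{-2}$ in place of $\prod_iR_{\theta,\vartheta}$, with $u=1$ when $\vartheta=\theta$. Perturbing $1/u$ and $u$ by $tG$, with $t\downarrow0$, gives Lemma 2 in the two orders. The rest of the proof is unchanged.

**Remark 6 (No mechanism is optimal for all losses).** Let $\theta$ be uniform on $\{0,1\}^d$ and $X_i=\theta$, with $d\gg n\epsilon\gg1$. Any one chosen coordinate can be recovered under $\epsilon$-DP. However, a $4\epsilon$-DP output has mutual information at most $4n\epsilon$ with $\theta$, so it is nearly independent of most coordinates. The target of inference must therefore be fixed, as it is in Theorem 3.

## 4. Examples

The proofs for this section are in Appendix B.

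**Proposition 7 (Regular models).** *Let $\Theta\subset\mathbb R^d$ be open and let $\pi$ have a Lebesgue density. Suppose that $\theta\mapsto P_\theta$ is one-to-one and differentiable in quadratic mean at every point, with non-singular Fisher information. Let $\epsilon_n\le1$.*

*(i) If $\sqrt n\,\epsilon_n\to\infty$, then $\hat\Pi^{\epsilon_n/4}$ is $\epsilon_n$-DP and its sampling error tends to zero.*

*(ii) Otherwise, if $n\delta_n\to0$, no sequence of $(\epsilon_n,\delta_n)$-DP mechanisms has sampling error tending to zero.*

No boundedness or tail condition is needed. Some regularity is needed, as the next remark shows.

**Remark 7.** Let $P_\theta$ be uniform on $[0,\theta]$, and let the prior have a Lebesgue density. Then no sequence of $(1,o(1/n))$-DP mechanisms has vanishing sampling error.

In infinite dimensions, a sieve condition like that of Hu et al. (2024) can be used. The model and prior may depend on $n$.

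**Proposition 8 (Sieves).** *Let $\phi_n\le\epsilon_n\le1$ with $n\phi_n^2\to\infty$. Suppose that $\pi(\Theta_n)\to1$, and that $\Theta_n$ is covered by at most $e^{n\phi_n^2}$ total variation balls of radius $\phi_n$ with centres in $\Theta_n$. If*

$$\sup\big\{n\lambda_{\epsilon_n}(\theta,\vartheta):\ \theta,\vartheta\in\Theta_n,\ \mathrm{TV}(P_\theta,P_\vartheta)\le11\phi_n\big\}\to0,$$

*then $\mathcal H(\hat\Pi^{9\epsilon_n})\to0$.*

**Proposition 9 (Gaussian observations).** *Let $X_i=\theta+\xi_i$, where $\xi_i$ has independent standard normal coordinates.*

*(i) Let $\Theta=\mathbb R^d$ with $d=o(n/\log^2n)$, and take any priors with $\pi(\|\theta\|\le n)\to1$. There is a constant $K$ such that $\mathcal H(\hat\Pi^{\epsilon_n})\to0$ for $\epsilon_n=K\sqrt{d/n}\,\log n$.*

*(ii) Let $\Theta=\ell_2$, with independent prior coordinates $\theta_j\sim\mathcal N(0,j^{-1-2\beta})$ for some $\beta>0$. Put*

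$$\epsilon_n^*=n^{-\beta/(2\beta+1)}\sqrt{\log n}.$$

*There are constants $0<k<K$, depending only on $\beta$, such that $\mathcal H(\hat\Pi^{K\epsilon_n^*})\to0$, whereas $\mathcal H(M)$ is bounded away from zero, for large $n$, along any sequence of $(k\epsilon^*_n,o(1/n))$-DP mechanisms.*

In (ii), an entire function is released under pure privacy, with a law that approaches the exact posterior in total variation. The order of $\epsilon_n^*$ is sharp, including the logarithm.

## 5. Discussion

Choosing the contamination separately for each pair of parameters gives worst-case privacy with an explicit budget, and it loses at most a factor of four in $\epsilon$ in every model. Whether the exact posterior can be approached is decided by one estimation problem. In regular parametric models the threshold is the posterior contraction rate, and in Proposition 9(ii) it exceeds that rate by a factor $\sqrt{\log n}$.

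The privacy guarantees hold for all datasets. The accuracy guarantees, apart from Theorem 3(ii) and Remark 2, are averaged over the prior and assume that the model is correct. They concern one draw, and further draws consume budget by composition.

We make no general claim of computational efficiency. For $k$ hypotheses, the clamped posterior takes $O(nk^2)$ operations once the data-independent thresholds are known. For continuous parameters, its density involves an inner integral. We do not know whether the factor four can be reduced, or whether Theorem 3 has a closed-form analogue for $\delta>0$.

## Appendix A. Proofs for Section 3.2

Throughout, $C$ denotes a universal constant that may change from line to line.

The first lemma is a form of the known fact that independent data remain nearly unpredictable given a private output (McGregor et al., 2010; Rogers et al., 2016).

**Lemma 10.** *Let $Z$ be the output of an $(\epsilon,\delta)$-DP mechanism, and let $J$ be the law of $(\theta,Z,X)$. There is a law $J'$ with the same $(\theta,Z)$-marginal and $\mathrm{TV}(J,J')\le2n\delta$, under which each $X_i$ has a conditional density $w_if_\theta$ given $(\theta,Z,X_1,\dots,X_{i-1})$, with $|\log w_i|\le\epsilon$.*

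*Proof.* Let $U=(\theta,Z,X_1,\dots,X_{i-1})$, and let $X_i'$ be a fresh draw from $P_\theta$. Let $\nu_1$ and $\nu_0$ be the laws of $(U,X_i)$ and $(U,X_i')$. The law $\nu_0$ is also obtained from $(U,X_i)$ by computing $Z$ from the dataset in which $X_i'$ replaces $X_i$. Hence $\nu_1(S)\le e^\epsilon\nu_0(S)+\delta$ for all $S$, and likewise with the two laws exchanged.

Write the conditional law of $X_i$ given $U$ as $wP_\theta+\sigma$, with $\sigma$ singular to $P_\theta$, using a jointly measurable Lebesgue decomposition. Put

$$a=\sigma(\mathcal X)+\int(w-e^\epsilon)_+dP_\theta,\qquad b=\int(e^{-\epsilon}-w)_+dP_\theta .$$

Apply the two inequalities to the sets that carry these excesses. This gives $\mathbb Ea\le\delta$ and $\mathbb Eb\le\delta$.

Now discard $\sigma$ and clamp $w$ to $[e^{-\epsilon},e^\epsilon]$. This changes the conditional law by $a+b$ in $L^1$ and leaves total mass $1-a+b$. Restore unit mass by taking a convex combination with the constant $e^{-\epsilon}$ or $e^{\epsilon}$, at a further $L^1$ cost of $|a-b|$. The resulting $w_i$ changes the conditional law by at most $a+b$ in total variation.

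Define $J'$ by these conditional laws. Coupling the coordinates in order gives $\mathrm{TV}(J,J')\le2n\delta$. ∎

*Proof of Theorem 5(i).* Let $J_0$ be the law obtained from $J$ when $Z$ is replaced by an exact posterior draw. Then $h^2(J,J_0)=\mathcal H(M)$. Write $\top$ for the exchange of the two parameter coordinates. Since $J_0^\top=J_0$ and $h^2\le\mathrm{TV}$, the triangle inequality gives

$$h^2(J',J'^\top)\le\Big(2\sqrt{\mathcal H(M)}+2\sqrt{2n\delta}\Big)^2\le8\big(\mathcal H(M)+2n\delta\big). \tag{8}$$

Fix the parameter coordinates at $(\theta,z)$. The successive conditional densities of the observations have the form $wf_\theta$ under $J'$ and $w'f_z$ under $J'^\top$, with $|\log w|,|\log w'|\le\epsilon$. On the set $\{f_z>e^{4\epsilon}f_\theta\}$,

$$\sqrt{w'f_z}-\sqrt{wf_\theta}\ \ge\ e^{-\epsilon/2}\sqrt{f_z}-e^{\epsilon/2}\sqrt{f_\theta}\ \ge\ \frac{\sqrt{f_z}-\sqrt{f_\theta}}{2\cosh(\epsilon/2)} .$$

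The symmetric bound holds on $\{f_\theta>e^{4\epsilon}f_z\}$. Since $8\cosh^2(1/2)<11$, we obtain

$$h^2(wf_\theta,w'f_z)\ge\lambda_{4\epsilon}(\theta,z)/11 .$$

Integrate out $x_n,\dots,x_1$ in turn. This shows that the two conditional laws of $X$ have Hellinger affinity at most $e^{-n\lambda_{4\epsilon}(\theta,z)/11}$.

Let $\nu$ be the law of $(\theta,Z)$. Using $\sqrt{d\nu\,d\nu^\top}\le\frac12(d\nu+d\nu^\top)$ and the symmetry of $\lambda_{4\epsilon}$,

$$h^2(J',J'^\top)\ge\mathbb E\big[1-e^{-n\lambda_{4\epsilon}(\theta,Z)/11}\big]\ge\mathcal L_{4\epsilon}(M)/12 .$$

Combining this with (8) completes the proof. ∎

**Lemma 11.** *For $\epsilon\le1$ and all $\theta,\vartheta,z$,*

$$\lambda_{2\epsilon}(\theta,\vartheta)\le8\lambda_\epsilon(\theta,z)+8\lambda_\epsilon(\vartheta,z).$$

*Proof.* We compare the integrands at a point where $|\log r_{\vartheta,\theta}|>2\epsilon$. If both $|\log r_{\theta,z}|$ and $|\log r_{\vartheta,z}|$ exceed $\epsilon$, the bound holds with constant $2$.

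Otherwise, by symmetry, suppose that $|\log r_{\vartheta,z}|\le\epsilon<|\log r_{\theta,z}|$. Then

$$|\sqrt{f_\vartheta}-\sqrt{f_z}|\le(e^{\epsilon/2}-1)\sqrt{f_z}\le e^{\epsilon/2}|\sqrt{f_\theta}-\sqrt{f_z}| ,$$

and $(1+e^{1/2})^2<8$. ∎

**Lemma 12.** *Let $R$ be the clamped ratio of $g$ to $f$ at level $\epsilon\le2$, and let $\lambda$ be their Lindeberg loss at the same level. Put $y=r/R$ on $\{f>0\}$. If $|\log w|\le4\epsilon$, then*

$$\Big|\int(y-1)\,wf\,d\mu\Big|+\int(\sqrt y-1)^2\,wf\,d\mu\le C\lambda .$$

*Proof.* Let $E=\{|\log r|>\epsilon\}$. If $c\le1$, the first term on the right of (5) is at most $|f-g|1_E$. If $c\ge1$, the second term is. On $E$, we have $|f-g|\le\coth(\epsilon/4)(\sqrt f-\sqrt g)^2$. In either case,

$$\epsilon A\le C\lambda .$$

On $\{f>0\}$, we have $(y-1)f=(g-Rf)/R$. By (5), it follows that $\int|y-1|f\le CA$ and

$$\int(y-1)f=\frac{(1-e^\epsilon)A}{c}-\frac1{ce^\epsilon}\int_{\{f=0\}}g .$$

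The last integral is at most $\lambda$, and $|w-1|\le C\epsilon$. This bounds the first term of the lemma.

The clamping interval contains $1$, so $R$ lies between $1$ and $r$. On $E$, this gives $(\sqrt y-1)^2f\le e^{2\epsilon}(\sqrt g-\sqrt f)^2$. Off $E$, it gives $|\log y|\le\epsilon$, and so $(\sqrt y-1)^2\le C\epsilon|y-1|$. Integrating bounds the second term. ∎

*Proof of Theorem 5(ii).* Let $Z$ be the output of $M$, and let $L=\mathcal L_\epsilon(M)$. Write $\Lambda=n\lambda_{2\epsilon}$, and take all clamped ratios at level $2\epsilon$. For a universal constant $\eta\in(0,1]$, chosen below, put

$$B(z)=\{\theta:n\lambda_\epsilon(\theta,z)\le\eta/16\},\qquad N(\theta)=\{\vartheta:\Lambda(\theta,\vartheta)\le\eta\}.$$

By Lemma 11, $\theta\in B(z)$ implies $B(z)\subset N(\theta)$. Markov's inequality gives $\mathbb P(\theta\notin B(Z))\le16L/\eta$.

*Step 1: the mechanism.* Draw $Z$. Then output a draw from the clamped posterior at level $2\epsilon$ for the prior $\pi(\cdot\mid B(Z))$. If $\pi(B(Z))=0$, output a draw from $\pi$. The second stage is $8\epsilon$-DP for each value of $Z$. By composition, this mechanism $M'$ is $(9\epsilon,\delta)$-DP.

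*Step 2: reduction to one random variable.* Put

$$F=\int\prod_ir_{\vartheta,\theta}(X_i)\,\pi(d\vartheta),\qquad \tilde F=\int_{N(\theta)}\prod_iR_{\vartheta,\theta}(X_i)\,\pi(d\vartheta).$$

Almost surely, $F=1/\pi_n(\theta\mid X)\in(0,\infty)$. Also $\tilde F>0$ almost surely. Indeed, the densities form a separable space under $h$, so every Hellinger ball around $\pi$-almost every $\theta$ has positive prior mass, and (6) applies.

Given $(X,Z)$, the parameter $\theta$ has law $\Pi_X\ll\pi$. So the event $\{\theta\in B(Z),\ \pi(B(Z))=0\}$ is null. Apply Theorem 3(i) to the restricted prior. It shows that the second-stage density at $\theta$, relative to $\pi$, is at least $1\{\theta\in B(Z)\}/\tilde F$. By concavity of the Hellinger affinity,

$$1-\mathcal H(M')\ge\mathbb E\Big[1\{\theta\in B(Z)\}\sqrt{F/\tilde F}\Big]. \tag{9}$$

We introduce two auxiliary variables, given $(\theta,X,Z)$. Let $\theta'\sim\Pi_X$, and let $\vartheta$ have density $1_{N(\theta)}(\vartheta)\prod_iR_{\vartheta,\theta}(X_i)/\tilde F$. Put

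$$V=\prod_i\sqrt{r_{\vartheta,\theta}(X_i)/R_{\vartheta,\theta}(X_i)} .$$

For every $\varphi\ge0$,

$$\mathbb E[\varphi(\theta,\vartheta)V^2\mid\theta,X]=\frac F{\tilde F}\,\mathbb E\big[\varphi(\theta,\theta')1\{\theta'\in N(\theta)\}\mid\theta,X\big]. \tag{10}$$

Taking $\varphi=1$ gives $\sqrt{F/\tilde F}\ge\mathbb E[V\mid\theta,X]=\mathbb E[V\mid\theta,X,Z]$. Thus (9) yields

$$1-\mathcal H(M')\ge\mathbb E[1\{\theta\in B(Z)\}V]. \tag{11}$$

*Step 3: moments of $V$.* Given $(\theta,\vartheta)$, the density of $X$ is proportional to $G(x)\prod_if_\theta(x_i)$, where $G=\prod_iR_{\vartheta,\theta}(x_i)/\tilde F$ is $8\epsilon$-stable. Hence each $X_i$, given also the earlier observations, has a density $wf_\theta$ with $|\log w|\le8\epsilon$.

Apply Lemma 12 at level $2\epsilon$, together with the identity $2(\sqrt y-1)=(y-1)-(\sqrt y-1)^2$. Each factor of $V$ then has conditional mean at least $1-C\Lambda/n$ and conditional second moment at most $1+C\Lambda/n$. Here and below, $\Lambda$ without arguments means $\Lambda(\theta,\vartheta)\le1$. Multiplying these bounds, we find a universal $C_1\ge1$ such that

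$$\mathbb E[V\mid\theta,\vartheta]\ge1-C_1\Lambda,\qquad\mathbb E[(V-1)^2\mid\theta,\vartheta]\le C_1\Lambda. \tag{12}$$

Fix $\eta=1/(20C_1)$, and let $S=\mathbb E\Lambda\le\eta$. Since $V\le2+(V-1)^2$, inequalities (11) and (12) give

$$\mathcal H(M')\le2C_1S+32L/\eta. \tag{13}$$

*Step 4: bounding $S$.* The pairs $(\theta',Z)$ and $(\theta,Z)$ have the same law. Lemma 11 therefore gives

$$\mathbb E[1\wedge\Lambda(\theta,\theta')]\le16L. \tag{14}$$

Let $\mathcal B=\{F>4\tilde F\}$. By (10) with $\varphi=1$, on $\mathcal B$ we have either $\Pi_X(N(\theta)^c)>1/2$ or $\mathbb E[V^2\mid\theta,X]>2$. By (14), the first event has probability at most $32L/\eta$. The second implies $\mathbb E[(V-1)^2\mid\theta,X]>(\sqrt2-1)^2>1/6$. By (12), it has probability at most $6C_1S$.

Next, note that

$$\Lambda\le\Lambda1\{V<1/2\}+\eta1_{\mathcal B}+4\Lambda V^21_{\mathcal B^c}.$$

By (12) and Chebyshev's inequality, the first term has expectation at most $4C_1\eta S$. The second has expectation at most $32L+6C_1\eta S$. By (10) and (14), the third has expectation at most $256L$. Hence $S\le S/2+288L$, so $S\le576L$. Substituting in (13) completes the proof. ∎

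## Appendix B. Proofs for Section 4

*Proof of Proposition 7.* (i) Put $\epsilon=\epsilon_n/36$, and fix a compact set $K\subset\Theta$. Let $(A_j)$ be a countable algebra generating the $\sigma$-field of $\mathcal X$. Identify a measure $P$ with the sequence $(P(A_j))_j$, and put $\|a\|=\sum_j2^{-j}|a_j|$.

Let $\mathbb P_n$ be the empirical measure, and let $\zeta_j$ be independent standard Laplace variables. The sequence

$$Y_j=\mathbb P_n(A_j)+\frac{2j^2\zeta_j}{n\epsilon}$$

is $\epsilon$-DP, because $\sum_j1/(2j^2)<1$. Moreover, $\mathbb E_\theta\|Y-P_\theta\|=O(n^{-1/2})$. Let $Z$ minimise $\|Y-P_z\|$ to within $1/n$ over a countable dense subset of $K$.

Fix $\theta\in K$, and let $s_\theta$ be the score. The map $\vartheta\mapsto P_\vartheta$ is continuous and one-to-one. Its derivative at $\theta$ is $v\mapsto(\int_{A_j}v^\top s_\theta\,dP_\theta)_j$, which is injective. By compactness, $\|P_\vartheta-P_\theta\|\ge c_\theta|\vartheta-\theta|$ on $K$ for some $c_\theta>0$. Hence $\sqrt n(Z-\theta)$ is bounded in probability under $\theta$.

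Now let $\vartheta=\theta+v_n/\sqrt n$ with $v_n$ bounded, and let $E_n=\{|\log r_{\vartheta,\theta}|>\epsilon\}$. Then

$$P_\theta(E_n)\le\frac{2h^2(\theta,\vartheta)}{(1-e^{-\epsilon/2})^2}=O\Big(\frac1{n\epsilon^2}\Big)\to0 .$$

Differentiability in quadratic mean gives

$$n\lambda_\epsilon(\theta,\vartheta)\le\tfrac12\int_{E_n}(v_n^\top s_\theta)^2dP_\theta+o(1)\to0 .$$

The Lindeberg risk of $Z$ therefore has upper limit at most $\pi(K^c)$. By Theorem 5(iii), $\limsup\mathcal H(\hat\Pi^{\epsilon_n/4})\le2C\pi(K^c)$. The left side does not depend on $K$, so it is zero.

(ii) Suppose that $\mathcal H\to0$, and pass to a subsequence along which $n\epsilon_n^2$ is bounded. By Theorem 5(i) and (6), there is a constant $T$ such that

$$b_n(\theta):=\mathbb P_\theta\big(nh^2(\theta,Z)>T\big)\to0\quad\text{in }\pi\text{-probability}.$$

Set $b_n=1$ off $\Theta$. Translation is continuous in $L^1(\mathbb R^d)$, so $b_n(\theta+v/\sqrt n)\to0$ in $\pi$-probability for each $v$. Along a further subsequence, there is a $\theta$ at which this convergence holds for every integer vector $v$.

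The laws $P_\theta^n$ and $P^n_{\theta+v/\sqrt n}$ are mutually contiguous (van der Vaart, 1998, Theorem 7.2 and Example 6.5). So under $\theta$, with probability tending to one, $Z$ is within Hellinger distance $\sqrt{T/n}$ of both parameters. But $nh^2(\theta,\theta+v/\sqrt n)\to v^\top I(\theta)v/8$, which exceeds $4T$ for large $v$. This is a contradiction. ∎

*Proof of Remark 7.* The supports differ, so $\lambda_4(\theta,\vartheta)\ge|\theta-\vartheta|/\max\{\theta,\vartheta\}$. By Theorem 5(i), a vanishing sampling error would force $n|Z-\theta|\to0$ in probability. Since $P_\theta^n\le e^{1/\theta}P_{\theta+1/n}^n$, the preceding translation argument, with shift $1/n$, gives a contradiction. ∎

*Proof of Proposition 8.* We use a private minimum distance estimator, following Yatracos (1985), Bun et al. (2019) and Aden-Ali et al. (2021). Drop the index $n$ from $\phi_n$ and $\epsilon_n$. Let $P_1,\dots,P_N$ be the centres, with densities $f_1,\dots,f_N$. Let $\mathcal A$ consist of the sets $\{f_j>f_k\}$, and put

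$$\Delta_j=\max_{A\in\mathcal A}|P_j(A)-\mathbb P_n(A)| .$$

Choose $\hat\jmath$ with probability proportional to $e^{-n\epsilon\Delta_j/2}$. This is $\epsilon$-DP, since each $\Delta_j$ changes by at most $1/n$ between neighbours.

Fix $\theta\in\Theta_n$, and let $j^*$ be its nearest centre. By Hoeffding's inequality, $\Delta_{j^*}\le3\phi$ except with probability $2N^2e^{-8n\phi^2}$. Also, $\Delta_{\hat\jmath}\le\Delta_{j^*}+4\phi$ except with probability $Ne^{-2n\epsilon\phi}$. Both probabilities tend to zero. Outside these events,

$$\mathrm{TV}(P_{\hat\jmath},P_\theta)\le\Delta_{\hat\jmath}+\Delta_{j^*}+\phi\le11\phi .$$

Thus the Lindeberg risk tends to zero, and Theorem 5(iii) applies. ∎

*Proof of Proposition 9.* Let $\Delta=\|\theta-\vartheta\|$. Then $\mathrm{TV}(P_\theta,P_\vartheta)\asymp1\wedge\Delta$. Under the two laws, $\log r_{\vartheta,\theta}$ is $\mathcal N(\mp\Delta^2/2,\Delta^2)$. Using $(\sqrt f-\sqrt g)^2\le f+g$, we get

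$$\lambda_\epsilon(\theta,\vartheta)\le4e^{-\epsilon^2/(8\Delta^2)}\qquad\text{whenever }\Delta^2\le\epsilon .$$

The last condition of Proposition 8 therefore holds when $\epsilon_n$ is a large multiple of $\phi_n\sqrt{\log n}$ and tends to zero.

For (i), take $\Theta_n$ to be the ball of radius $n$. Take $\phi_n^2$ to be a large multiple of $d\log n/n$.

For (ii), constants may depend on $\beta$. Let $D=\lfloor n^{1/(2\beta+1)}\rfloor$ and

$$\Theta_n=\Big\{\sum_{j\le D}j^{1+2\beta}\theta_j^2\le2D,\ \ \sum_{j>D}\theta_j^2\le D^{-2\beta}/\beta\Big\}.$$

Chebyshev's inequality gives $\pi(\Theta_n)\to1$. The first constraint defines an ellipsoid with semi-axes $\rho(D/j)^{1/2+\beta}\ge\rho$, where $\rho=\sqrt2D^{-\beta}$. By comparing volumes, this ellipsoid has a $\rho$-net of size at most $3^D(D^D/D!)^{1/2+\beta}=e^{O(D)}$. So Proposition 8 applies with $\phi_n$ a large multiple of $n^{-\beta/(2\beta+1)}$. This proves the upper bound.

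For the lower bound, note that the first $D$ posterior variances are at least $1/(2n)$. Let $Z$ be the output of any mechanism. Conditioning on $(X,Z)$ and using Anderson's inequality,

$$\mathbb P\big(\|Z-\theta\|^2\le D/(4n)\big)\le\mathbb P(\chi^2_D\le D/2)\to0 .$$

Under the measure proportional to $\sqrt{f_\theta f_\vartheta}$, the log-likelihood ratio has the law of $\Delta\xi$, with $\xi\sim\mathcal N(0,1)$. Hence

$$\lambda_{4\epsilon}(\theta,\vartheta)=4e^{-\Delta^2/8}\,\mathbb E\big[\sinh^2(\Delta\xi/4);\ \Delta|\xi|>4\epsilon\big]\ge4\epsilon^2e^{-\Delta^2/8}\,\mathbb P(|\xi|>4\epsilon/\Delta).$$

Take $\epsilon=k\epsilon_n^*$. For $D/(4n)\le\Delta^2\le1$, this shows that $n\lambda_{4\epsilon}$ is at least a positive constant times $n^{1/(2\beta+1)-C'k^2}$, where $C'$ does not depend on $k$. This tends to infinity when $k$ is small. For $\Delta>1$, inequality (6) shows that $n\lambda_{4\epsilon}\to\infty$ uniformly. Thus $\mathcal L_{4\epsilon}(M)\to1$, and Theorem 5(i) gives $\liminf\mathcal H(M)\ge1/96$. ∎
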